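\documentclass[preprintnumbers,amsmath,amssymb,prd]{revtex4}

\begin{document}
\title{The instability spectra of Reissner-Nordstr\"om-de Sitter black holes:\\
a universal charge bound and re-entrant instability windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the growing modes of charged scalar fields on Reissner-Nordstr\"om-de Sitter (RNdS) spacetimes. We prove that no subextremal RNdS black hole has a growing or real-frequency mode when $|qQ|\geq10$, whatever the mass and multipole of the field. For small black holes, $\Lambda M^2\to0$, we derive the resonance condition of the spherical modes. It gives an instability whenever $0<|qQ|<1/2$ and $\mu^2\leq(2\ln2-1)\Lambda(qQ)^2$. For $|qQ|>1/2$ it is periodic in $\ln\Lambda$. We deduce that, for an interval of couplings, the massless spherical sector switches between stability and instability infinitely often as $\Lambda\to0$, and that the number of disjoint instability windows in $q$ grows at least logarithmically [here $\{M,Q,\Lambda\}$ are the mass, charge and cosmological constant of the background, and $\{\mu,q\}$ are the mass and charge of the field].
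\end{abstract}
\maketitle

\section{Introduction}

A charged bosonic wave can leave a charged black hole with more energy than it brought in \cite{Bek}. Whether this superradiance makes the black hole unstable depends on how much of the amplified wave returns to the horizon.

Asymptotically flat Reissner-Nordstr\"om black holes have no growing charged scalar modes \cite{HodRN}. With a positive cosmological constant such modes were found numerically \cite{Zhu,KZ}. Konoplya and Zhidenko \cite{KZ} showed that they must satisfy \cite{Noteunit}
\begin{equation}\label{super}
{qQ}/{r_{\rm c}}<{\rm Re}\,\omega<{qQ}/{r_+}\ ,
\end{equation}
where $r_+$ and $r_{\rm c}$ are the radii of the event and cosmological horizons. The growing mode was later computed to second order in $q$ by Dias, Reall and Santos \cite{DRS}, and its existence for sufficiently small $q$ was proved by Besset and H\"afner \cite{BH}. For the black holes sampled in \cite{Zhu,KZ} the instability ends at a critical charge, and a formal expansion in $1/q$ on a fixed background gives two damped families of modes \cite{DRS}. Recent work on the unstable branch at finite charge is numerical \cite{Dest}.

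Hod \cite{Hod} used a WKB analysis to propose an infinite tower of growing modes for heavy fields near the limit $r_+\to r_{\rm c}$, in a range that includes arbitrarily large $qQ$. Those frequencies violate (\ref{super}), as Eq.~(31) of \cite{Hod} shows, so they cannot be growing modes. (For the quasinormal spectrum in that limit see \cite{CKZ}.) The true instability spectrum at finite charge therefore calls for a new analysis.

Our goal is to supply one. We shall prove the following three statements.

(A) If $qQ\geq10$, then no subextremal RNdS black hole has a mode with ${\rm Im}\,\omega\geq0$, for any $\mu^2\geq0$ and any multipole.

(B) Fix $M>Q>0$ and $0<qQ<1/2$. For all sufficiently small $\Lambda$ there is a spherical mode growing at a rate of order $\sqrt\Lambda$ whenever $0\leq\mu^2\leq(2\ln2-1)\Lambda(qQ)^2$.

(C) Fix $M>Q>0$ and $\mu=0$. There is an interval of values of $qQ$ above $1/2$ for which the spherical sector alternates infinitely often between stability and instability as $\Lambda\to0$. At fixed small $\Lambda$, the unstable values of $q$ form at least $c\ln(1/\Lambda M^2)$ disjoint windows, with $c>0$ independent of $\Lambda$.

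We use the multiplier with which Hintz \cite{Hintz} proved mode stability for neutral fields on Kerr-de Sitter. The resulting identity does not contain the charge, and so cannot distinguish the stable from the unstable couplings. The new step in (A) is to bring the charge back through the conserved radial current. The small-black-hole limit behind (B) and (C) was treated for neutral fields in \cite{HX}.

\section{Description of the system}

The background is $ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$, with gauge potential $A_t=-Q/r$ and
\begin{equation}\label{metric}
f=1-\frac{2M}{r}+\frac{Q^2}{r^2}-H^2r^2\ ,\qquad
\Delta\equiv r^2f=H^2(r-r_-)(r-r_+)(r_{\rm c}-r)(r+r_{\rm n})\ .
\end{equation}
Here $H^2=\Lambda/3$, $0<r_-<r_+<r_{\rm c}$ and $r_{\rm n}=r_-+r_++r_{\rm c}$. Since $f'(r_+)>0$, we have $Q^2<Mr_+$. Direct substitution then gives, on $[r_+,r_{\rm c}]$,
\begin{equation}\label{fbounds}
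f'>-2H^2r\ ,\qquad -2(1-f)<rf'<1-f\ ,\qquad 0\leq f<1\ .
\end{equation}

Put $\alpha=qQ$ and $\lambda=l(l+1)$. For $\Psi=e^{-i\omega t}Y_l\,R(r)$, with $Y_l$ a spherical harmonic, the charged Klein-Gordon equation becomes
\begin{equation}\label{rad}
(\Delta R')'+\Big(\frac{K^2}{\Delta}-U\Big)R=0\ ,\qquad K=\omega r^2-\alpha r\ ,\qquad U=\lambda+\mu^2r^2\ .
\end{equation}
The ingoing and outgoing Frobenius solutions are
\begin{equation}
R_+\sim(r-r_+)^{-iK(r_+)/\Delta'(r_+)}\ ,\qquad R_{\rm c}\sim(r_{\rm c}-r)^{iK(r_{\rm c})/\Delta'(r_{\rm c})}\ .
\end{equation}
The modes are the zeros of $W(\omega)=\Delta(R_+'R_{\rm c}-R_+R_{\rm c}')$. This function is analytic near the closed upper half plane and continuous in the parameters. Growing modes have ${\rm Im}\,\omega>0$. We call a sector stable if it has no mode with ${\rm Im}\,\omega\geq0$.

For real $\omega$ the current $\Delta\,{\rm Im}(\bar RR')$ is constant. It equals $-K(r_+)$ for $R_+$ and $K(r_{\rm c})$ for $R_{\rm c}$, so real modes obey (\ref{super}).

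For a growing mode, multiply (\ref{rad}) by $\bar R$ and integrate. With $\Phi=\alpha/r$, and averages weighted by $r^4|R|^2/\Delta$, one finds that $\langle(\omega-\Phi)^2\rangle$ is real and positive. Hence ${\rm Re}\,\omega=\langle\Phi\rangle$, and $({\rm Im}\,\omega)^2$ is less than the variance of $\Phi$. As in Howard's semicircle theorem \cite{Howard}, it follows that
\begin{equation}\label{semi}
({\rm Im}\,\omega)^2<(\alpha/r_+-{\rm Re}\,\omega)({\rm Re}\,\omega-\alpha/r_{\rm c})\ .
\end{equation}
Thus, as the parameters vary, the number of growing modes can change only when a real mode occurs.

\section{The regime of real superradiant frequencies}\label{real}

Let $\omega$ be real and satisfy (\ref{super}). Choose the unit of length so that $r_0\equiv\alpha/\omega=1$. Then $r_+<1<r_{\rm c}$ and $|K|=\alpha k$, with $k=r|1-r|$. Both $R_+$ and $R_{\rm c}$ carry a nonzero current, so neither vanishes. A mode occurs exactly when
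\begin{equation}
Z\equiv\Delta\Big(\frac{R_+'}{R_+}-\frac{R_{\rm c}'}{R_{\rm c}}\Big)\Big|_{r=1}=0\ .
\end{equation}

Following \cite{Hintz}, take $R\propto R_+$ for $r<1$ and $R\propto R_{\rm c}$ for $r>1$, and write $R=v\exp(i\alpha\int_1^rk\,dr/\Delta)$ with $v(1)=1$. On each side $v$ is smooth up to the horizon and obeys
\begin{equation}\label{veq}
(\Delta v')'+i\alpha(2kv'+k'v)=Uv\ .
\end{equation}
Set $B=|v|^2$ and $P=\Delta B'/2$, so that ${\rm Re}\,Z=P(1^-)-P(1^+)$. On each side the quantity
\begin{equation}\label{flux}
j=kB+\alpha^{-1}\Delta\,{\rm Im}(\bar vv')
\end{equation}
is constant, and it equals the positive value of $kB$ at the horizon. Multiplying (\ref{veq}) by $\chi(r)(2k\bar v'+k'\bar v)$, with $\chi$ real, and taking the real part gives
\begin{equation}\label{id}
\Big[\chi\big(k'P+k\Delta|v'|^2\big)\Big]'=(\chi k')'P+\frac{\Delta^2}{k}\Big(\frac{\chi k^2}{\Delta}\Big)'|v'|^2+\chi U(kB)'\ .
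\end{equation}
If $\chi(1)=1$, the square bracket equals $\pm P(1^\pm)$ at $r=1^\pm$. It vanishes at the horizons.

We now show that, for all $\alpha>0$ and $\lambda,\mu^2\geq0$,
\begin{equation}\label{right}
P(1^+)<0\ .
\end{equation}
Define $T=2f-r(r-1)f'$. The factorization (\ref{metric}) gives
\begin{equation}\label{T}
\frac{rT}{\Delta}=\frac{1-r_+}{r-r_+}+\frac{1-r_-}{r-r_-}+\frac{(r-1)(2r+r_++r_-)}{(r_{\rm c}-r)(r+r_{\rm n})}\ ,
\end{equation}
and the last term shows that $T\geq2H^2(r-1)^3$ for $r>1$. We integrate (\ref{id}) over $(1,r_{\rm c})$ with a positive decreasing $\chi$. The contribution of $\lambda$ is then nonnegative, by an integration by parts.

If $\mu^2\geq2H^2$, take $\chi=r^{-2}$. This gives
\[
-P(1^+)\geq\mu^2j+\int_1^{r_{\rm c}}\Big\{T|v'|^2+\Big[\frac{(r-1)f}{r}\Big]'B\Big\}dr\ .
\]
Now $j\geq\int_1^{r_{\rm c}}[(r-1)^2B]'dr$, and $[(r-1)f/r]'>-2H^2(r-1)$ by (\ref{fbounds}). Therefore
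\[
-P(1^+)>2H^2\int_1^{r_{\rm c}}(r-1)\,|v+(r-1)v'|^2dr\geq0\ .
\]

If $\mu^2\leq2H^2$, take $\chi=1/(2r-1)$, so that $(\chi k')'=0$. The function $\sigma=r^2\chi=1+(r-1)^2/(2r-1)$ increases, so the coefficient of $|v'|^2$ in (\ref{id}) is at least $\sigma T$. Moreover,
\[
\sigma(kB)'=(kB)'+(r-1)^2\Big[B+\frac{kB'}{2r-1}\Big]\geq(kB)'-\tfrac12\sigma(r-1)^3|v'|^2\ .
\]
Hence $-P(1^+)\geq(2H^2-\mu^2/2)\int\sigma(r-1)^3|v'|^2dr$. This is positive because a nonzero constant does not solve (\ref{veq}), and (\ref{right}) follows.

\section{The stability of RNdS black holes in the regime $qQ\geq10$}\label{large}

In this section we prove (A). By (\ref{right}), real modes are excluded once we show that $P(1^-)\geq0$ for $\alpha\geq10$.

\subsection{Reduction to a pointwise inequality}

Put $\xi=1-r$ and $S=2f+\xi f'$. We first note that $f/(1-r^2)$ increases on $(r_+,1)$. Its logarithmic derivative is
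\[
\sum_\pm\frac{r_\pm}{r(r-r_\pm)}+\frac{r_{\rm c}-1}{(1-r)(r_{\rm c}-r)}-\frac{r_++r_-+(r_{\rm c}-1)}{(1+r)(r+r_{\rm n})}\ ,
\]
which is positive because the last denominator is the largest. Consequently
\begin{equation}\label{Sbound}
S/f\geq2/(1+r)\ .
\end{equation}
Integrate (\ref{id}) over $(r_+,1)$ with $\chi=1$. Since $-\int U(kB)'dr=U(r_+)j+\int U'kB\,dr\geq0$, we get
\begin{equation}\label{left}
P(1^-)\geq\int_{r_+}^1\big(r^3S|v'|^2+\Delta B'\big)dr\ .
\end{equation}

Let $\beta$ be a bounded real function with
\begin{equation}\label{condI}
\int_{r_+}^1\beta\,dr\geq4f(1)\ ,
\end{equation}
and put $\gamma=\beta-4\Delta'$. Then $\gamma j+(4k\Delta B)'$ has a nonnegative integral, and we may subtract it from the integrand of (\ref{left}). By (\ref{flux}), what remains is
\[
r^3S|v'|^2+2\Delta\,{\rm Re}\Big\{\Big[(2r-1)^2+\frac{i\gamma}{2\alpha}\Big]\bar vv'\Big\}+\big[4(2r-1)\Delta-k\beta\big]B\ .
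\]
This Hermitian form in $(v,v')$ is nonnegative for every $\alpha\geq10$ provided that
\begin{equation}\label{condP}
4r(2r-1)-\frac{\xi\beta}{f}\geq\frac fS\Big[(2r-1)^4+\frac{\gamma^2}{400}\Big]\ .
\end{equation}

\subsection{The choice of $\beta$}

Let $y=5\xi/f$. We take $\beta=fw+4\Xi'$, where
\begin{equation}
\Xi=f\,[\max(1-y,0)]^2\ ,\qquad
\xi w=4r(2r-1)-\frac{1+r}{2}\Big[(2r-1)^4+\frac18\Big]\quad\text{for }0\leq r\leq\tfrac45\ ,
\end{equation}
and $w=0$ for $r>4/5$. The $C^1$ function $\Xi$ vanishes near $r_+$ and for $r\leq4/5$, and $\Xi(1)=f(1)$.

The function $\xi w$ is negative on $[0,1/2]$. It increases on $[1/2,4/5]$, where its derivative exceeds $2$. So it changes sign once, from negative to positive. Also
\[
\int_0^{4/5}(1+r)\xi w\,dr=0.2218\ldots-0.0708\ldots-0.1006\ldots>0\ ,
\]
the three numbers being the integrals of the three polynomial terms. Extend $f$ by zero to $r<r_+$. Since $f/(1-r^2)$ is nonnegative and nondecreasing, it follows that $\int fw\,dr\geq0$. This proves (\ref{condI}). We check (\ref{condP}) in three regions.

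(i) $r\leq4/5$. Here $\gamma=(w-8r)f-4r(rf')$. By (\ref{fbounds}), the point $(f,rf')$ lies in the triangle with vertices $(1,0)$, $(0,1)$ and $(0,-2)$. Hence $|\gamma|\leq\max(|w-8r|,8r)$. We have $-3\leq w\leq0$ on $[0,1/2]$ and $-1/2\leq w\leq12r$ on $[1/2,4/5]$, so $|\gamma|\leq7$. Since $49/400<1/8$, (\ref{condP}) follows from (\ref{Sbound}) and the definition of $w$.

(ii) $r>4/5$ and $y\geq1$. Here $\beta=0$ and $|\gamma|\leq8$. The left side of (\ref{condP}) exceeds $1.9$, and the right side is at most $1.16$.

(iii) $r>4/5$ and $y<1$. Here $\Xi'=10(1-y)+(1-y^2)f'$ and $-\frac52(1-f)\leq f'\leq\frac54(1-f)$. Using $1-r^2\leq2y/5$, we find
\[
\gamma=40(1-y)-8f+8\xi f+4(1-r^2-y^2)f'\ ,\qquad
|\gamma|\leq G\equiv|40(1-y)-8f|+y(10-8f)\ .
\]
The left side of (\ref{condP}) is at least $L_0-\frac45y(1-y^2)f'$, where $L_0=4-8y(1-y)-\frac{12}5yf$. Also $S/f=2+yf'/5$. It is therefore enough to prove $L\geq(1+G^2/400)/\kappa$ in the two cases
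\[
(L,\kappa)=\big(L_0-y(1-f),\,2\big)\quad[f'\geq0]\ ,\qquad
(L,\kappa)=\big(L_0,\,2-\tfrac12y(1-f)\big)\quad[f'<0]\ .
\]
At fixed $y$, $L$ and $\kappa$ are affine in $f$, and $G$ is nonnegative and convex in $f$. Thus $L-(1+G^2/400)/\kappa$ is concave in $f$, and only $f=0$ and $f=1$ need to be checked.

At $f=0$, both cases give $\kappa L\geq8-18y+16y^2$, while $G=40-30y$. The inequality reduces to $3-12y+13.75y^2\geq0$, and this quadratic has negative discriminant.

At $f=1$ we have $\kappa L=8-20.8y+16y^2$. For $y\leq4/5$, $G=32-38y$ and the inequality reduces to $4.44-14.72y+12.39y^2\geq0$, again with negative discriminant. For $y\geq4/5$ we have $\kappa L\geq1.6$ and $G\leq10$.

This proves (\ref{condP}). Hence ${\rm Re}\,Z>0$, and there are no real modes for $\alpha\geq10$.

\subsection{The absence of growing modes}

The argument above holds for all real $\lambda\geq0$, so the number of growing modes does not depend on $\lambda$. We evaluate it for $\lambda\to\infty$, with $\omega$ in the closure of the half disc (\ref{semi}).

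In the variable $t=\lambda(r-r_+)$, a multiple of $R_+$ converges to $I_p(2\sqrt{t/\Delta'(r_+)})$, where $p=-2iK(r_+)/\Delta'(r_+)$. The convergence is uniform in $\omega$ and on compact sets of $t>0$. The order $p$ is bounded and ${\rm Re}\,p\geq0$, so ${\rm Re}(I_p'/I_p)>0$ at large argument. For a large fixed $t$ and large $\lambda$, a mode would thus have $\Delta\,{\rm Re}(\bar RR')>0$ at $r_++t/\lambda$. In the same way this quantity would be negative at $r_{\rm c}-t/\lambda$. Between the two points, however, $\lambda\Delta>|K|^2$, and so
\[
[\Delta\,{\rm Re}(\bar RR')]'=\Delta|R'|^2+\big(U-{\rm Re}\,K^2/\Delta\big)|R|^2\geq0\ .
\]
This contradiction completes the proof of (A).

\section{The instability spectra of small RNdS black holes}

We now fix $M>Q>0$, take $l=0$, and let $\Lambda\to0$ with $m^2=\mu^2/H^2$ fixed. Define
\begin{equation}
\varpi=\frac\omega H\ ,\qquad\varepsilon=2H\sqrt{M^2-Q^2}\ ,\qquad
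\tilde\alpha=\frac{\alpha M}{\sqrt{M^2-Q^2}}\ ,\qquad\nu=\sqrt{\tfrac14-\alpha^2}\ .
\end{equation}
For $\alpha>1/2$ we write $\nu=i\delta$ with $\delta>0$. Except in Sec.~\ref{high}, lengths are measured in units of $1/H$.

\subsection{The resonance condition}

On compact subsets of $0<r<1$, Eq.~(\ref{rad}) converges to the equation for a Coulomb charge in de Sitter space,
\begin{equation}\label{outer}
[r^2(1-r^2)R']'+\Big[\frac{(\varpi r-\alpha)^2}{1-r^2}-m^2r^2\Big]R=0\ .
\end{equation}
Let $R_{\pm\nu}=r^{\pm\nu-1/2}[1+O(r)]$ be its Frobenius solutions at $r=0$. Let $D_{\pm\nu}(\varpi)$ be their Wronskians with the outgoing solution $(1-r)^{-i(\varpi-\alpha)/2}[1+O(1-r)]$. These are analytic for ${\rm Im}\,\varpi>-1$ and continuous in $\nu$, including at $\nu=0$.

For bounded $x=(r-r_+)/(r_+-r_-)$, Eq.~(\ref{rad}) converges to the massless zero-frequency Reissner-Nordstr\"om equation. Its ingoing solution is
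\[
x^{i(\tilde\alpha+\alpha)/2}(1+x)^{-i(\tilde\alpha-\alpha)/2}\,
{}_2F_1\big(\tfrac12+i\alpha-\nu,\tfrac12+i\alpha+\nu;1+i\tilde\alpha+i\alpha;-x\big)\ .
\]
At large $x$ this behaves as a nonzero multiple of $x^{\nu-1/2}+{\cal R}x^{-\nu-1/2}$, where
\begin{equation}\label{refl}
{\cal R}=\frac{\Gamma(-2\nu)\,\Gamma(\frac12+i\alpha+\nu)\,\Gamma(\frac12+i\tilde\alpha+\nu)}
{\Gamma(2\nu)\,\Gamma(\frac12+i\alpha-\nu)\,\Gamma(\frac12+i\tilde\alpha-\nu)}\ .
\end{equation}
For $\alpha>1/2$ one has
\begin{equation}\label{modR}
|{\cal R}|^2=\frac{\cosh\pi(\alpha-\delta)\cosh\pi(\tilde\alpha-\delta)}{\cosh\pi(\alpha+\delta)\cosh\pi(\tilde\alpha+\delta)}\in(0,1)\ .
\end{equation}

To join the two regions, put $Y=(r^{1/2}R,\,r^{-1/2}\Delta R')^T$. For $N\varepsilon\leq r\leq1/N$, with $N$ large,
\[
rY'=\Big[\begin{pmatrix}1/2&1\\-\alpha^2&-1/2\end{pmatrix}+O\Big(\frac\varepsilon r+r\Big)\Big]Y\ .
\]
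The constant matrix has eigenvalues $\pm\nu$, and the error integrates against $dr/r$ to $O(1/N)$. By Gronwall's inequality, $r^{-{\rm Re}\,\nu}Y$ follows the unperturbed evolution with relative error $O(1/N)$. Let $\varepsilon\to0$ and then $N\to\infty$. After a constant rescaling, $R_+=R_\nu+{\cal R}\varepsilon^{2\nu}R_{-\nu}+o(1)$ together with its derivative, locally uniformly in $0<r<1$. Hence
\begin{equation}\label{quant}
W=D_\nu(\varpi)+{\cal R}\,\varepsilon^{2\nu}D_{-\nu}(\varpi)+o(1)\ .
\end{equation}
This is uniform for $\varpi$ in compact subsets of ${\rm Im}\,\varpi>-1$, for bounded $m$, and for $\alpha$ in compact subsets of $(0,1/2)$ or $(1/2,\infty)$.

\subsection{The regime $qQ\leq1/2$}\label{sub}

We count the zeros of $D_\nu$ for $0<\alpha\leq1/2$. Put $R=r^{\nu-1/2}h$, $s=\varpi-\alpha$ and $b=(\frac12-\nu)(\frac52+\nu)\leq\frac54$. For $R=R_\nu$ the function $h$ is regular at $r=0$, and (\ref{outer}) reads
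\begin{equation}\label{heq}
-[r^{1+2\nu}(1-r^2)h']'+r^{2\nu}\Big[\frac{2\alpha^2}{1+r}+(m^2-b)r\Big]h
=r^{2\nu}\Big[\frac{s^2r}{1-r^2}-\frac{2\alpha s}{1+r}\Big]h\ .
\end{equation}
Let $\|h\|^2=\int_0^1r^{1+2\nu}|h|^2dr$. Let ${\cal E}[h]$ be the quadratic form of the left side at $m=0$, and let $-m_*^2(\alpha)$ be its lowest eigenvalue in this norm.

The derivative term alone has polynomial eigenfunctions in $r^2$, with eigenvalues $4n(n+1+\nu)$ for $n\geq0$. So the second eigenvalue of ${\cal E}$ is at least $8-b>0$. The trial function $R=1$, which is not an eigenfunction, gives ${\cal E}=-\alpha^2(2\ln2-1)$ and $\|h\|^2=1/3$. Therefore
\begin{equation}\label{mstar}
3(2\ln2-1)\alpha^2<m_*^2\leq b\ .
\end{equation}

For a zero with ${\rm Im}\,s>0$, multiply (\ref{heq}) by $\bar h$ and integrate. The result is a real quadratic equation for $s$, with leading coefficient at least $\|h\|^2$ and constant term $-{\cal E}[h]-m^2\|h\|^2$. Its roots are $s$ and $\bar s$, so
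\begin{equation}\label{sbound}
|s|^2\leq m_*^2-m^2\ .
\end{equation}
In particular there is no such zero when $m^2\geq m_*^2$.

For real $s$ the solution $R_\nu$ carries no current, so a real zero requires $s=0$. Then $-m^2$ is an eigenvalue of ${\cal E}$, which forces $m^2=m_*^2$. Let $h_0$ be the corresponding real eigenfunction. Green's formula, with the outgoing condition $(1-r^2)h'/h\to is$ at $r=1$, gives to first order about this point
\[
D_\nu\propto(m^2-m_*^2)\|h_0\|^2+s\Big[2\alpha\int_0^1\frac{r^{2\nu}h_0^2}{1+r}dr-ih_0(1)^2\Big]\ .
\]
Since $h_0(1)\neq0$, one simple zero enters the upper half plane as $m^2$ decreases through $m_*^2$. By (\ref{sbound}) it is the only one there. As $m^2$ decreases further, no zero can cross the real axis or escape to infinity. Thus $D_\nu$ has exactly one zero in the upper half plane for $0\leq m^2<m_*^2$.

For $\alpha<1/2$ the second term in (\ref{quant}) tends to zero. Rouch\'e's theorem and (\ref{mstar}) now prove (B).

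\subsection{The absence of high-frequency real modes}\label{high}

From now on $\mu=0$. To establish stability we must also control frequencies $\omega\gg H$, which (\ref{quant}) does not cover. We return to the notation and units of Sec.~\ref{real} and prove the following. There are $\epsilon_0\in(0,1)$ and $c>0$, depending only on $Q/M$, such that for $1/2\leq\alpha\leq10$ and $r_{\rm c}\geq1/\epsilon_0$,
\begin{equation}\label{loc}
{\rm Re}\,Z>0\ ,\qquad\text{and}\qquad{\rm Re}\,Z\geq c\quad\text{if }r_+\leq\tfrac12\ .
\end{equation}
For large $r_{\rm c}$ we have $Hr_{\rm c}\to1$, and the ratios $r_-/r_+$ and $Q^2/Mr_+$ stay bounded away from $1$.

Put $u=rv$ and ${\cal C}=f[{\rm Re}(\bar uu')+r(r-1)|u'|^2]$. Take (\ref{id}) with $\chi=1$, multiply it by ${\rm sgn}(r-1)$ and add $(\Delta B)'$. The result is
\begin{equation}\label{Cid}
{\cal C}'=rT|u'|^2+\frac{f'}{r}\,|u+r(r-1)u'|^2\ .
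\end{equation}
Here $T>0$, by (\ref{T}) for $r>1$ and by $T\geq\min(2f,S)$ for $r<1$. We have ${\cal C}(r_+)=0$ and ${\cal C}(1^-)-{\cal C}(1^+)={\rm Re}\,Z$. For $3<\rho\leq\sqrt{r_{\rm c}}$, therefore, ${\rm Re}\,Z$ equals the integral of (\ref{Cid}) over $(r_+,\rho)$ minus ${\cal C}(\rho)$. Write ${\cal N}=|u(2)|^2+|u'(2)|^2$. We estimate three contributions.

(i) On $[2,3]$, $T$ is bounded below by (\ref{T}). The coefficients of the equation for $u$ range over a compact family there, and no member has a nonzero constant solution. Hence $\int_2^3rT|u'|^2dr\geq c_1{\cal N}$, with $c_1>0$ independent of $\rho$ and $r_{\rm c}$.

(ii) The function $\psi=rR_{\rm c}$ solves $\psi_{\tau\tau}+(p^2-g)\psi=0$, where $d\tau=dr/f$, $p=\alpha(1-1/r)$ and $g=ff'/r$. The Liouville-Green theorem \cite{Olver} gives $\psi\propto p^{-1/2}e^{i\int p\,d\tau}(1+\eta)$, with
\[
|\eta|,\ |\eta_\tau|/p\leq e^{\cal V}-1\ ,\qquad
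{\cal V}=\int_\tau^\infty\big|p^{-1/2}(p^{-1/2})_{\tau\tau}-g/p\big|\,d\tau\ .
\]
Since $|f'|/r\leq2M/r^3+2H^2$, at $r=\rho$ we have ${\cal V}=O(\rho^{-2}+r_{\rm c}^{-1})=O(\rho^{-2})$. It follows that $fu'/u=\psi_\tau/\psi-ip=O(\rho^{-2})$. For large $\rho$, conservation of (\ref{flux}) then gives $|u(\rho)|^2=O({\cal N})$, and so ${\cal C}(\rho)=O(\rho^{-2}{\cal N})$.

(iii) The function $r^3f'$ is concave and is positive at $r_+$. So $f'<0$ only on a final segment $J$ of $(r_+,\rho)$, possibly empty. On $J$ we have $M/r=O(H^2\rho^2)$, and hence $T\geq1$ once $r_{\rm c}$ is large. There also $|f'|/r\leq2H^2$ and
\[
|u(r)|^2\leq2|u(\rho)|^2+2\ln(\rho/r)\int_Jr|u'|^2dr\ .
\]
The negative part of (\ref{Cid}) thus integrates to at most $C_\rho\,r_{\rm c}^{-2}\big({\cal N}+\int_JrT|u'|^2dr\big)$, where $C_\rho$ depends on $\rho$ but not on $r_{\rm c}$.

Choosing first $\rho$ and then $r_{\rm c}$ large, we obtain ${\rm Re}\,Z\geq c_1{\cal N}/4>0$. If $r_+\leq1/2$, the equation for $u$ is uniformly regular on $[1,2]$, and $u(1)=1$ bounds ${\cal N}$ from below. This proves (\ref{loc}).

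\subsection{The regime $qQ>1/2$: re-entrant instability}

For $\alpha>1/2$ the second term in (\ref{quant}) does not decay. It rotates with the phase
\begin{equation}\label{phase}
\phi=\arg{\cal R}+2\delta\ln\varepsilon\ ,
\end{equation}
as is familiar for a supercritical inverse-square potential \cite{Case}. We therefore study
\[
F(\varpi;\alpha,\phi)=D_{i\delta}(\varpi)+|{\cal R}|e^{i\phi}D_{-i\delta}(\varpi)\ .
\]
For real $\varpi$ the solution $R_{i\delta}+|{\cal R}|e^{i\phi}R_{-i\delta}$ carries the positive current $\delta(1-|{\cal R}|^2)$. Hence $F$ has no real zero with $\varpi\leq\alpha$.

Let ${\cal A}$ be the set of $\alpha>1/2$ such that, for some $\phi$, $F$ has a zero with ${\rm Im}\,\varpi>0$. By Hurwitz's theorem ${\cal A}$ is open. It is not empty: as $\alpha\downarrow1/2$, $F(\varpi;\alpha,0)/(1+|{\cal R}|)$ tends to $D_0(\varpi)$, which has such a zero by Sec.~\ref{sub}. It contains no $\alpha\geq10$: every phase is attained along some sequence $\Lambda\to0$, so (\ref{quant}) would then contradict (A). Thus $\alpha_*=\sup{\cal A}$ lies in $(1/2,10]$, and $\alpha_*\notin{\cal A}$.

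{\it Large frequencies.} Fix $\Omega>20/\epsilon_0$. For $\alpha_*\leq\alpha\leq10$ and any $\phi$, the function $F$ has no zero on the closed arc $|\varpi|=\Omega$, ${\rm Im}\,\varpi\geq0$. Interior points are excluded because $\alpha\notin{\cal A}$, and $\varpi=-\Omega$ is excluded by the current. At $\varpi=\Omega$ we pass to the limit in the bound ${\rm Re}\,Z\geq c$ of (\ref{loc}), along a sequence with phase $\phi$. This is allowed because the limiting solutions carry nonzero currents and do not vanish.

By compactness the arc remains free of zeros for $\alpha_1\leq\alpha\leq10$, with some $\alpha_1\in(1/2,\alpha_*)$. For small $\Lambda$ the same then holds for $W$. By (\ref{super}) and (\ref{loc}), $W$ also has no real zero with $|\varpi|\geq\Omega$. The number of growing modes outside the arc is therefore constant for $\alpha_1\leq\alpha\leq10$. By (A) it vanishes at $\alpha=10$, and so it vanishes throughout.

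{\it A stable phase.} At $\alpha=\alpha_*$, a real zero of $F$ must be a zero of $|D_{i\delta}|^2-|{\cal R}|^2|D_{-i\delta}|^2$. This function is real analytic and does not vanish for $\varpi\leq\alpha_*$, so it has finitely many zeros in $[-\Omega,\Omega]$. Each of them determines a single phase, because $D_{i\delta}$ and $D_{-i\delta}$ cannot vanish together. Choose a phase $\phi_{\rm s}$ outside this finite set. Then $F$ has no zero in the closed half disc $|\varpi|\leq\Omega$, ${\rm Im}\,\varpi\geq0$, at $(\alpha_*,\phi_{\rm s})$ and hence at all nearby $(\alpha,\phi)$.

{\it An unstable phase.} The set ${\cal A}$ contains points arbitrarily close to $\alpha_*$. Take one within the range just found, and a phase $\phi_{\rm u}$ for which $F$ has a zero with ${\rm Im}\,\varpi>0$. This zero persists for nearby $(\alpha,\phi)$.

By (\ref{quant}) and Rouch\'e's theorem, there are therefore an interval $I\subset(\alpha_1,\alpha_*)$ of positive length and arcs ${\cal I}_{\rm s}$, ${\cal I}_{\rm u}$ of the circle such that, for all small $\Lambda$ and all $\alpha\in I$,
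\begin{equation}\label{alt}
\text{the spherical sector is stable if }\phi\in{\cal I}_{\rm s}\ ,\qquad\text{and has a growing mode if }\phi\in{\cal I}_{\rm u}\ .
\end{equation}
At fixed $\alpha$, the phase (\ref{phase}) completes a turn whenever $\ln\Lambda$ changes by $2\pi/\delta$. At fixed $\Lambda$, it completes at least a constant times $|\ln\varepsilon|$ turns as $\alpha$ crosses $I$. This proves (C).

\section{The regime of validity of the results}

All three results concern linear modes of subextremal black holes. Statement (A) has no further restriction. In particular it is uniform near the limit $r_+\to r_{\rm c}$ considered in \cite{Hod} and near the limit $r_-\to r_+$.

We have not optimized the constant $10$. By (C), the best constant is strictly larger than $1/2$. The computations of \cite{KZ} at $\Lambda M^2\approx10^{-4}$ find growth at $qQ=0.80$ and decay at $qQ=0.85$, which suggests that it is of order one.

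Statements (B) and (C) are asymptotic in $\Lambda M^2$ and concern $l=0$. The mode count of Sec.~\ref{sub} is exact for the limiting equation. At finite $\Lambda$ it describes the modes with bounded $\omega/H$. The proof of (C) does not locate the interval $I$, nor does it say how small $\Lambda$ must be for a second window to appear. It is thus compatible with the single window seen numerically at moderate $\Lambda M^2$.

\section{Summary}

We have replaced the WKB tower of \cite{Hod} by rigorous statements about the growing charged scalar modes of RNdS black holes. Every such mode, for every subextremal black hole, field mass and multipole, requires
\begin{equation}
|qQ|<10\ .
\end{equation}
A field carrying one elementary charge therefore has no growing mode on a black hole carrying more than about $1400$ elementary charges.

For small black holes with $Q<M$ and $qQ\neq1/2$, the growing spherical modes with $\omega=O(H)$ obey, to leading order,
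\begin{equation}
D_\nu(\omega/H)+{\cal R}\,\big(2H\sqrt{M^2-Q^2}\big)^{2\nu}D_{-\nu}(\omega/H)=0\ ,\qquad\nu=\sqrt{\tfrac14-(qQ)^2}\ ,
\end{equation}
with ${\cal R}$ given by (\ref{refl}). For $qQ<1/2$ the limiting spectrum has exactly one growing mode if $\mu^2<m_*^2H^2$, and none otherwise. The first case includes the range $\mu^2\leq(2\ln2-1)\Lambda(qQ)^2$. For $qQ>1/2$ the limiting spectrum is periodic in $\ln\Lambda$. As a result, the massless spherical instability does not in general end at a single critical charge: the number of its windows grows without bound as $\Lambda M^2\to0$.

\begin{thebibliography}{99}
\bibitem{Noteunit} Units are such that $G=c=\hbar=1$. We take $q,Q>0$. Complex conjugation maps $(\omega,qQ)$ to $(-\bar\omega,-qQ)$, so all results hold for either sign, with $|qQ|$ in place of $qQ$.
\end{thebibliography}

\end{document}
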